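\documentclass[twoside,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\gam}{\gamma}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\tht}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hdot}{\dot{H}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nrm}[1]{\lVert#1\rVert}

\title[The generalized SQG equations in critical Sobolev spaces]{A short proof of existence, uniqueness, and smoothing for the generalized SQG equations in critical Sobolev spaces}
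\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jolly, Kumar, and Martinez proved that the supercritically dissipative generalized surface quasi-geostrophic equations with singular velocity have unique solutions in the scaling-critical Sobolev space, that these are global for small data, and that they belong to a Gevrey class at positive times. This paper gives an elementary proof of their theorem. Symmetrizing the nonlinear term over its three frequencies turns its symbol into a $3\times3$ determinant. A pointwise bound on this determinant and the Cauchy--Schwarz inequality give one weighted energy estimate, which yields existence for large and for small data, continuity in time, and smoothing. The proof uses no Littlewood--Paley theory, commutator estimates, or modified flux. It also gives the Gevrey exponent of the linear equation and continuous dependence on the data, and it applies to the logarithmically modified endpoint equation.
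\end{abstract}

\maketitle

{\noindent\small{\bf Keywords:} generalized SQG equation, critical space, existence, uniqueness, Gevrey regularity, triad interactions}

\section{Introduction}

We consider the dissipative generalized surface quasi-geostrophic (gSQG) equation for a real scalar $\tht$ on $\RR^2$,
\begin{align}\label{E:gsqg}
\partial_t\tht+\gam\Lam^\kap\tht+u\cdot\nabla\tht=0,\qquad u=-\nabla^\perp a(\Lam)\tht,\qquad \tht(0)=\tht_0.
\end{align}
Here $\Lam=(-\Delta)^{1/2}$, $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$, $\gam>0$, and $\kap\in(0,1)$. Our main concern is the constitutive law
\begin{align}\label{E:power}
a(r)=r^{\be-2},\qquad 1\le\be<2.
\end{align}
For $\be=1$ this gives the SQG equation of geophysical fluid dynamics (cf. \cite{CMT}), and for $\be>1$ the velocity has $\be-1$ fewer derivatives than the scalar. The family comes from \cite{CCW,CCCGW}, as does the substitute for $\be=2$ that we treat in the last section,
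\begin{align}\label{E:log}
a(r)=(\ln(1+r^2))^\mu,\qquad\mu>0.
\end{align}
Under \eqref{E:power}, the scaling $\tht\mapsto\ell^{\kap-\be}\tht(\ell^\kap t,\ell x)$ preserves both the equation and the norm of $\Hdot^{\si_c}$, where $\si_c=1+\be-\kap$.

For $\be=1$, Miura \cite{Miura} constructed solutions for large data in $H^{\si_c}$, and Dong \cite{Dong} established their smoothing. Gevrey regularity of every order $\al<\kap$ was obtained by Biswas \cite{Biswas} and extended to Besov spaces in \cite{BMS}. Li \cite{Li} reached the order $\al=\kap$ of the linear equation. His treatment of the Sobolev case is elementary, and he mentions the gSQG equations as a possible further application.

For $1<\be<2$, the inviscid problem was solved locally in $H^4$ by Chae, Constantin, C\'ordoba, Gancedo, and Wu \cite{CCCGW}, and in $H^{1+\be+\epsilon}$ by Hu, Kukavica, and Ziane \cite{HKZ}, in both cases by finding commutators in the nonlinearity. The critical theory for \eqref{E:gsqg}, with Gevrey order $\al<\kap$, is due to Jolly, Kumar, and Martinez \cite{JKM}. Their proof adapts these commutators to Littlewood--Paley blocks and Gevrey norms. It separates the cases $\be<1+\kap$ and $\be\ge1+\kap$, and it iterates a linear equation whose flux is modified so as to retain the commutators. The same tools underlie later work on logarithmic dissipation \cite{KM}, on long-time behavior \cite{Kumar1}, and on the dependence on $\be$ \cite{Kumar2}.

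In this paper we reprove the results of \cite{JKM} from two observations. The first concerns the energy $\nrm{m(\Lam)\tht}_{L^2}^2$ with a radial weight $m$. The nonlinear contribution to its derivative is an integral over triangles of frequencies with sides $r_1\le r_2\le r_3$. After full symmetrization, the symbol is a constant times the signed area of the triangle times
\begin{align}\label{E:det}
D=\det\begin{pmatrix}a(r_1)&a(r_2)&a(r_3)\\1&1&1\\m(r_1)^2&m(r_2)^2&m(r_3)^2\end{pmatrix}.
\end{align}
The last two columns are close because $r_3-r_2\le r_1$, and this accounts for all the cancellation that is needed. The second observation is that every element of $H^{\si_c}$ is small in a norm that discounts low frequencies, and that the energy estimate closes in this norm for a short time. Large and small data are therefore covered by the same computation. Since we estimate the nonlinear equation directly, a sharp frequency truncation serves as the approximation scheme. Apart from Plancherel's theorem, Gronwall's inequality, and Picard's theorem for ordinary differential equations, the proof is self-contained.

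The ingredients have precedents. The antisymmetry behind \eqref{E:det} is the conservation of the two quadratic invariants within each triad, which goes back to Fj{\o}rtoft \cite{Fjortoft} and Kraichnan \cite{Kraichnan}; see \cite{BS} for the generalized models. Symmetrizing a multiplier to estimate a weighted energy is familiar from the $I$-method \cite{CKSTT}. The cancellation we use for differences of solutions is the Fourier form of the commutator in \cite{CCCGW}. Time-dependent exponential weights are due to Foias and Temam \cite{FT}, and the gain from the strict concavity of $r^\kap$ is used by Li \cite{Li}, whose work is the closest in spirit to ours. Controlling high-frequency tails by slowly varying weights is a form of Tao's frequency envelope argument \cite{Tao}. The contribution here is to combine these into a single estimate.

\section{Mathematical Preliminaries}

Functions of $x$ are real valued. We write $\nrm{\cdot}$ and $\lb\cdot,\cdot\rb$ for the norm and inner product of $L^2(\RR^2)$, and use the unitary Fourier transform. For a function $w$ of $r=|\xi|$, we abbreviate $w(\Lam)f$ to $wf$. With $\lb r\rb=(1+r^2)^{1/2}$, we set $\nrm{f}_{\Hdot^s}=\nrm{\Lam^sf}$ and $\nrm{f}_{H^s}=\nrm{\lb\Lam\rb^sf}$. Until Section \ref{S:log}, $a$ is given by \eqref{E:power} and $\si=\si_c$.

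Let $B(f,g)=-\nabla^\perp a(\Lam)f\cdot\nabla g$. Since $\si>\be$, the Cauchy--Schwarz inequality gives $\int ra(r)|\hat f|\,d\xi\le C\nrm{f}_{H^\si}$, and so
\begin{align}\label{E:B}
\nrm{B(f,g)}\le C\nrm{f}_{H^\si}\nrm{g}_{H^1}.
\end{align}
Hence a distributional solution of \eqref{E:gsqg} that is continuous in time with values in $H^\si$ is continuously differentiable with values in $L^2$.

\subsection{Gevrey classes and weights}
As in \cite{JKM}, the Gevrey norms are $\nrm{f}_{\dot G^\lam_{\al,s}}=\nrm{e^{\lam\Lam^\al}f}_{\Hdot^s}$. Let $\W_p$ be the set of positive $w\in C^1(0,\infty)$ with $0\le rw'\le pw$. Thus $w$ is nondecreasing and $r^{-p}w$ is nonincreasing. For $\nu\ge0$ define
\begin{align}\label{E:wnu}
w_\nu(r)=r^\si\Big(\frac{r^\kap}{\nu+r^\kap}\Big)^{1/2},\qquad\nrm{f}_\nu=\nrm{w_\nu f}.
\end{align}
Then $w_\nu\in\W_{\si+\kap/2}\subset\W_3$, and for $\nu=0$ we recover the norm of $\Hdot^\si$. By dominated convergence,
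\begin{align}\label{E:small}
\lim_{\nu\to\infty}\nrm{f}_\nu=0\quad\text{for every } f\in H^\si.
\end{align}

\subsection{Triads}
Let $\Gamma=\{(\xi_1,\xi_2,\xi_3)\in(\RR^2)^3:\xi_1+\xi_2+\xi_3=0\}$, with the measure $d\xi_1d\xi_2$, which is invariant under permutations of the indices. On $\Gamma$ we write $r_j=|\xi_j|$, $\hat f_j=\hat f(\xi_j)$, $a_j=a(r_j)$, and so on. The function $\Omega=\xi_1^\perp\cdot\xi_2$ changes sign under each transposition of the indices, and $|\Omega|\le r_1r_2$. For $f,g\in H^\si$ and $h\in L^2$, Plancherel's theorem gives the absolutely convergent representation
\begin{align}\label{E:triad}
\lb B(f,g),h\rb=\frac1{2\pi}\int_\Gamma\Omega\,a_1\,\hat f_1\hat g_2\hat h_3.
\end{align}
Exchanging $\xi_2$ and $\xi_3$ shows that $\lb B(f,g),g\rb=0$. Since $a$ decreases and $ra(r)$ does not, for $r_2\le r_3$ we have $0\le r_2(a_2-a_3)\le(r_3-r_2)a_3\le r_1a_3$. We record this, with $C=1$, as
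\begin{align}\label{E:a}
|a_3-a_2|\le C\,\frac{r_1}{r_2}\,a_3\qquad\text{if } r_2\le r_3.
\end{align}
Finally, let $F,G,H\ge0$ be functions on $\RR^2$ and $K\ge0$ a function on $\Gamma$. The Cauchy--Schwarz inequality, applied to $F_1G_2$ and $KH_3$, gives
\begin{align}\label{E:CS}
\int_\Gamma KF_1G_2H_3\le\nrm{F}\,\nrm{G}\,\nrm{H}\,\sup_{\xi_3}\Big(\int K^2\,d\xi_1\Big)^{1/2}.
\end{align}

\section{Statements of Main Results}

The first theorem contains the main result of \cite{JKM}, namely Theorem 3.1 there, in which $\be>1$, $\al<\kap$, and $\de>0$ is small.

\begin{Thm}\label{T:main}
Let $a$ be given by \eqref{E:power}, and let $\kap\in(0,1)$ and $\si=1+\be-\kap$. For every $\tht_0\in H^\si$ there are $T>0$ and a solution
\begin{align*}
\tht\in C([0,T);H^\si)\cap L^2(0,T;\Hdot^{\si+\kap/2})
\end{align*}
of \eqref{E:gsqg}, which is unique in $C([0,T);H^\si)$. For all $0<\al\le\kap$ and $\de\ge0$ it satisfies
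\begin{align}\label{E:gevrey}
\nrm{\tht(t)}_{\dot G^{\lam(t)}_{\al,\si+\de}}\le C\frac{\nrm{\tht_0}_{\Hdot^\si}}{(\gam t)^{\de/\kap}},\qquad\lam(t)=\tfrac14(\gam t)^{\al/\kap},\qquad0<t<T,
\end{align}
where $C$ depends only on $\kap$ and $\de$. There is $\veps_0=\veps_0(\kap)>0$ such that one may take $T=1/(\gam\nu)$ whenever $\nrm{\tht_0}_\nu\le\veps_0\gam$. In particular, $T=\infty$ if $\nrm{\tht_0}_{\Hdot^\si}\le\veps_0\gam$.
\end{Thm}

Since $\de$ is arbitrary, \eqref{E:gevrey} includes the decay of all higher derivatives for small data. The proof also gives continuity of the solution operator, a question raised in the introduction of \cite{JKM}.

\begin{Cor}\label{C:cont}
For each $\nu>0$, the map $\tht_0\mapsto\tht$ is continuous from $\{\tht_0\in H^\si:\nrm{\tht_0}_\nu\le\veps_0\gam\}$, with the $H^\si$ topology, to $C([0,1/(\gam\nu)];H^\si)$.
\end{Cor}

The second theorem contains the endpoint result \cite[Theorem 3.2]{JKM}.

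\begin{Thm}\label{T:log}
Let $a$ be given by \eqref{E:log}, and let $\kap\in(0,1)$ and $\si>3-\kap$. For every $\tht_0\in H^\si$ there are $T=T(\nrm{\tht_0}_{H^\si})>0$ and a solution $\tht\in C([0,T];H^\si)\cap L^2(0,T;\Hdot^{\si+\kap/2})$ of \eqref{E:gsqg}, which is unique in $C([0,T);H^\si)$. For all $0<\al<\kap$ and $\lam>0$,
\begin{align*}
\sup_{0\le t\le T}\nrm{\tht(t)}_{\dot G^{\lam t}_{\al,\si}}\le C\nrm{\tht_0}_{H^\si},
\end{align*}
where $C$ does not depend on $\tht_0$.
\end{Thm}

Replacing $\tht(t)$ by $\gam^{-1}\tht(t/\gam)$ reduces all three statements to the case $\gam=1$, which we assume from now on.

\section{Trilinear estimates}\label{S:tri}

\subsection{Symmetrization}
The first lemma uses only \eqref{E:triad}, \eqref{E:a}, and the fact that $a$ is positive and monotone.

\begin{Lem}\label{L:sym}
{\rm(i)} Let $w\in\W_p$, $\ph\in\W_\kap\cup\{0\}$, and $m=we^\ph$. If $\tht\in L^2$ and $\hat\tht$ has compact support, then
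\begin{align*}
|\lb B(\tht,\tht),m^2\tht\rb|\le C\int_{r_1\le r_2\le r_3}r_1^2\max(a_1,a_3)\,(1+\ph_3)\,e^{\kap\ph_1}\,m_2m_3\,|\hat\tht_1\hat\tht_2\hat\tht_3|,
\end{align*}
where $C$ depends only on $p$ and the constant in \eqref{E:a}.

{\rm(ii)} If $\tht,v\in H^\si$, then
\begin{align*}
|\lb B(v,\tht),v\rb|\le C\int_{r_1\le2r_3}r_1^2a_3\,|\hat\tht_1\hat v_2\hat v_3|.
\end{align*}
\end{Lem}

\begin{proof}
(i) In \eqref{E:triad}, split $\Gamma$ according to the six orderings of $r_1,r_2,r_3$, and relabel the variables in each piece so that $r_1\le r_2\le r_3$. Each relabeling multiplies $\Omega$ by the sign of the permutation. Hence
\begin{align*}
\lb B(\tht,\tht),m^2\tht\rb=\frac1{2\pi}\int_{r_1\le r_2\le r_3}\Omega D\,\hat\tht_1\hat\tht_2\hat\tht_3,
\end{align*}
where $D$ is the determinant \eqref{E:det}, that is,
\begin{align*}
D=(a_1-a_2)(m_3^2-m_2^2)+(a_3-a_2)(m_2^2-m_1^2).
\end{align*}
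Since $r_3/r_2\le1+r_1/r_2$, we have $w_3\le(1+r_1/r_2)^pw_2$ and $\ph_3\le(1+r_1/r_2)^\kap\ph_2\le(1+\kap r_1/r_2)\ph_2$. Also $\ph_2/r_2\le\ph_1/r_1$. Therefore
\begin{align}\label{E:ratio}
0\le\ln\frac{m_3}{m_2}\le(p+\kap\ph_2)\frac{r_1}{r_2}\le p+\kap\ph_1.
\end{align}
For the first term of $D$, use $|a_1-a_2|\le\max(a_1,a_3)$ and $m_3^2-m_2^2\le2m_3^2\ln(m_3/m_2)$. For the second, use \eqref{E:a} and $0\le m_2^2-m_1^2\le m_3^2$. With \eqref{E:ratio}, this gives
\begin{align*}
|D|\le C\frac{r_1}{r_2}\max(a_1,a_3)(1+\ph_3)\,m_3^2.
\end{align*}
It remains to note that $|\Omega|\le r_1r_2$ and that $m_3\le e^{p+\kap\ph_1}m_2$ by \eqref{E:ratio}.

(ii) Exchange $\xi_1$ and $\xi_2$ in \eqref{E:triad}, and then exchange $\xi_2$ and $\xi_3$ on the set where $r_2>r_3$:
\begin{align*}
\lb B(v,\tht),v\rb=-\frac1{2\pi}\int_\Gamma\Omega\,a_2\,\hat\tht_1\hat v_2\hat v_3=\frac1{2\pi}\int_{r_2\le r_3}\Omega\,(a_3-a_2)\,\hat\tht_1\hat v_2\hat v_3.
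\end{align*}
On the last domain $r_1\le2r_3$, and $|\Omega(a_3-a_2)|\le Cr_1^2a_3$ by \eqref{E:a}.
\end{proof}

\subsection{Estimates at the critical regularity}

\begin{Lem}\label{L:crit}
{\rm(i)} Let $w\in\W_3$, and let $\lam,\nu\ge0$ with $\lam\nu\le1$. Let $\tht\in L^2$ with $\hat\tht$ compactly supported, and put $\Theta=e^{\lam\Lam^\kap}\tht$. Then, with $C_0$ depending only on $\kap$,
\begin{align*}
|\lb B(\tht,\tht),w^2e^{2\lam\Lam^\kap}\tht\rb|\le C_0\nrm{\Theta}_\nu\big(\nu\nrm{w\Theta}^2+\nrm{\Lam^{\kap/2}w\Theta}^2\big).
\end{align*}

{\rm(ii)} If $\tht\in H^{\si+\kap/2}$ and $v\in H^\si$, then $|\lb B(v,\tht),v\rb|\le C\nrm{\tht}_{\Hdot^{\si+\kap/2}}\nrm{v}\,\nrm{\Lam^{\kap/2}v}$.
\end{Lem}

\begin{proof}
(i) Apply Lemma \ref{L:sym}(i) with $\ph=\lam r^\kap$, and put $F=w_\nu|\hat\Theta|$ and $G=(\nu+r^\kap)^{1/2}w|\hat\Theta|$. On the domain of integration, $r_1^2\max(a_1,a_3)=r_1^\be$ and $r_3\le2r_2$. The integrand is thus at most $2KF_1G_2G_3$, where
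\begin{align*}
K=\one_{\{r_1\le r_3\}}\,\frac{r_1^\be}{w_\nu(r_1)}\,e^{-(1-\kap)\lam r_1^\kap}\Big(\frac1{\nu+r_3^\kap}+\lam\Big).
\end{align*}
Because $\si=1+\be-\kap$, we have $r^{2\be}/w_\nu(r)^2=r^{\kap-2}(\nu+r^\kap)$. In polar coordinates, with $s=r_1^\kap$ and $S=r_3^\kap$,
\begin{align*}
\int K^2\,d\xi_1&\le\frac{4\pi}\kap\int_0^S\Big(\frac1{(\nu+S)^2}+\lam^2\Big)(\nu+s)\,e^{-2(1-\kap)\lam s}\,ds\\
&\le\frac{4\pi}\kap\Big(1+\frac{\lam\nu}{2(1-\kap)}+\frac1{4(1-\kap)^2}\Big).
\end{align*}
Since $\lam\nu\le1$, the claim follows from \eqref{E:CS}.

(ii) For $r_1\le2r_3$ we have $r_1^2a_3\le2r_1^\be$. Apply Lemma \ref{L:sym}(ii) and then \eqref{E:CS}, with $F=r^{\si+\kap/2}|\hat\tht|$, $G=|\hat v|$, $H=r^{\kap/2}|\hat v|$, and $K=\one_{\{r_1\le2r_3\}}r_1^{\kap/2-1}r_3^{-\kap/2}$. Here $\int K^2\,d\xi_1=2^{1+\kap}\pi/\kap$.
\end{proof}

\section{A priori estimates for the truncated equation}\label{S:apriori}

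Let $P_n$ be the Fourier projection onto $\{|\xi|\le n\}$. Given $\tht_0\in H^\si$, consider the Friedrichs approximation
\begin{align}\label{E:approx}
\partial_t\tht^n+\Lam^\kap\tht^n+P_nB(\tht^n,\tht^n)=0,\qquad\tht^n(0)=P_n\tht_0.
\end{align}
By \eqref{E:B}, this is an ordinary differential equation in $P_nL^2$ with a bounded linear term and a bounded quadratic term. Since $\lb B(\tht^n,\tht^n),\tht^n\rb=0$, its solution satisfies $\nrm{\tht^n(t)}\le\nrm{\tht_0}$ and exists for all $t\ge0$. Every multiplier used below is bounded on $P_nL^2$, which justifies the computations. Set $\veps_0=1/(8C_0)$.

\begin{Prop}\label{P:apriori}
Suppose that $\nu\ge0$ and $\nrm{\tht_0}_\nu\le\veps_0$, and let $\Theta(t)=e^{t\Lam^\kap/2}\tht^n(t)$. Then for every $w\in\W_3$ and every $t\ge0$ with $\nu t\le1$,
\begin{align}\label{E:apriori}
\nrm{w\Theta(t)}^2+\frac12\int_0^t\nrm{\Lam^{\kap/2}w\Theta(s)}^2\,ds\le2\nrm{w\tht_0}^2.
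\end{align}
\end{Prop}

\begin{proof}
By \eqref{E:approx} and Lemma \ref{L:crit}(i) with $\lam=t/2$,
\begin{align*}
\frac d{dt}\nrm{w\Theta}^2+\nrm{\Lam^{\kap/2}w\Theta}^2&=-2\lb B(\tht^n,\tht^n),w^2e^{t\Lam^\kap}\tht^n\rb\\
&\le2C_0\nrm{\Theta}_\nu\big(\nu\nrm{w\Theta}^2+\nrm{\Lam^{\kap/2}w\Theta}^2\big).
\end{align*}
As long as $\nrm{\Theta}_\nu\le2\veps_0$, it follows that
\begin{align*}
\frac d{dt}\nrm{w\Theta}^2+\frac12\nrm{\Lam^{\kap/2}w\Theta}^2\le\frac\nu2\nrm{w\Theta}^2,
\end{align*}
and Gronwall's inequality gives \eqref{E:apriori}, because $e^{\nu t/2}\le2$. The choice $w=w_\nu$ in \eqref{E:apriori} improves the assumed bound to $\nrm{\Theta}_\nu\le\sqrt2\,\veps_0$. By continuity, the assumed bound holds whenever $\nu t\le1$.
\end{proof}

\section{The case $1\le\be<2$: Proof of Theorem \ref{T:main}}\label{S:proof}

By \eqref{E:small}, there is $\nu\ge0$ with $\nrm{\tht_0}_\nu\le\veps_0$. Fix any such $\nu$ and any finite $T_1>0$ with $\nu T_1\le1$. It suffices to work on $[0,T_1]$, since the bound \eqref{E:apriori} does not depend on $T_1$.

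We first record the estimate for differences. Suppose that $\tht$ and $\tilde\tht$ solve \eqref{E:gsqg} up to forcing terms whose difference is $E$, and let $v=\tht-\tilde\tht$. We have $B(\tht,\tht)-B(\tilde\tht,\tilde\tht)=B(v,\tht)+B(\tilde\tht,v)$, and the last term is orthogonal to $v$. Take the inner product of the equation for $v$ with $v$, apply Lemma \ref{L:crit}(ii), and absorb $\nrm{\Lam^{\kap/2}v}$ into the dissipation by Young's inequality. The result is
\begin{align}\label{E:diff}
\frac d{dt}\nrm{v}^2\le C\nrm{\tht}_{\Hdot^{\si+\kap/2}}^2\nrm{v}^2+2\lb E,v\rb.
\end{align}

\subsection{Existence and continuity in time}
By \eqref{E:apriori} with $w=r^\si$ and the $L^2$ bound, the sequence $\tht^n$ is bounded in $C([0,T_1];H^\si)\cap L^2(0,T_1;\Hdot^{\si+\kap/2})$. Moreover, $\tht^n$ solves \eqref{E:gsqg} with the forcing term $(I-P_n)B(\tht^n,\tht^n)$. Let $k\ge n$ and $v=\tht^n-\tht^k$. Since $(I-P_k)v=0$, \eqref{E:B} gives
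\begin{align*}
|\lb E,v\rb|=|\lb B(\tht^n,\tht^n),(I-P_n)v\rb|\le Cn^{-\si}\nrm{\tht^n}_{H^\si}^2\nrm{v}_{H^\si}.
\end{align*}
Also $\nrm{v(0)}\le n^{-\si}\nrm{\tht_0}_{H^\si}$. By \eqref{E:diff} and Gronwall's inequality, $(\tht^n)$ is a Cauchy sequence in $C([0,T_1];L^2)$.

For any $N>0$ we have $r^{2\si}\le N^{2\si/\kap}+2w_N(r)^2$. Hence \eqref{E:apriori} with $w=w_N$ yields
\begin{align}\label{E:tail}
\nrm{v(t)}_{\Hdot^\si}^2\le N^{2\si/\kap}\nrm{v(t)}^2+2\nrm{v(t)}_N^2\le N^{2\si/\kap}\nrm{v(t)}^2+16\nrm{\tht_0}_N^2.
\end{align}
Letting $n,k\to\infty$ and then $N\to\infty$, and using \eqref{E:small}, we see that $\tht^n$ converges in $C([0,T_1];H^\si)$. By \eqref{E:B} we may pass to the limit in the time-integrated form of \eqref{E:approx}, so the limit $\tht$ solves \eqref{E:gsqg}. By Fatou's lemma, \eqref{E:apriori} holds with $\Theta=e^{t\Lam^\kap/2}\tht$. Taking $w=r^\si$, we get
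\begin{align}\label{E:limit}
\nrm{e^{t\Lam^\kap/2}\tht(t)}_{\Hdot^\si}^2+\frac12\int_0^t\nrm{\tht(s)}_{\Hdot^{\si+\kap/2}}^2\,ds\le2\nrm{\tht_0}_{\Hdot^\si}^2.
\end{align}

\subsection{Uniqueness}
Let $\tilde\tht$ be any solution with datum $\tht_0$ that is continuous with values in $H^\si$. Then \eqref{E:diff} holds for almost every $t$, with $E=0$ and $v(0)=0$. Its coefficient involves only $\tht$ and is integrable by \eqref{E:limit}. Gronwall's inequality gives $\tilde\tht=\tht$.

\subsection{Gevrey regularity}
For $y\ge0$, $0<\al\le\kap$, and $\de\ge0$, we have $y^\al\le1+y^\kap$, and therefore $y^\de e^{y^\al/4}\le C(\kap,\de)\,e^{y^\kap/2}$. With $y=t^{1/\kap}|\xi|$, this turns \eqref{E:limit} into \eqref{E:gevrey}. Theorem \ref{T:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C:cont}]
Take $T_1=1/\nu$. Let $\tilde\tht_0\to\tht_0$ in $H^\si$ within the given set, and let $v$ be the difference of the two solutions. By \eqref{E:diff} with $E=0$, $v\to0$ in $C([0,T_1];L^2)$. The bound \eqref{E:tail} holds with its last term replaced by $4(\nrm{\tht_0}_N+\nrm{\tilde\tht_0}_N)^2$, which tends to $16\nrm{\tht_0}_N^2$. Now let $N\to\infty$.
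\end{proof}

\section{The endpoint case: Proof of Theorem \ref{T:log}}\label{S:log}

Let $a$ be given by \eqref{E:log} and let $\si>3-\kap$. Define $w_\nu\in\W_{\si+1}$ by \eqref{E:wnu} with this $\si$. As $\si>2$, both \eqref{E:B} and \eqref{E:triad} remain true. The inequality $y/(1+y)\le\ln(1+y)$ shows that $a\in\W_{2\mu}$. So for $r_2\le r_3$ we have $0\le a_3-a_2\le a_3\ln(a_3/a_2)\le2\mu a_3r_1/r_2$, which is \eqref{E:a}. Thus Lemma \ref{L:sym} applies, and \eqref{E:approx} is globally solvable as before. We need substitutes for \eqref{E:apriori} and \eqref{E:diff}.

\subsection{A priori estimate}
Put
\begin{align*}
\ph(r)=\frac{r^\kap}{(\ln(b+r))^{\mu+1}},\qquad b=e^{(\mu+1)/\kap},\qquad q=a\,(1+\ph).
\end{align*}
Then $\ph\in\W_\kap$ and $q\in\W_{2\mu+\kap}$, and both are $o(r^\kap)$ as $r\to\infty$. Let $0\le t\le1$, $w\in\W_{\si+1}$, and $\Theta=e^{t\ph}\tht^n$. For $r_1\le r_2\le r_3$ on $\Gamma$, we have $q_3\le C(q_2q_3)^{1/2}$ and
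\begin{align*}
(1+t\ph_3)\,e^{-(1-\kap)t\ph_1}\le\frac1{1-\kap}\,\frac{1+t\ph_3}{1+t\ph_1}\le\frac1{1-\kap}\,\frac{1+\ph_3}{1+\ph_1}.
\end{align*}
Apply Lemma \ref{L:sym}(i) with $t\ph$ in place of $\ph$. Then apply \eqref{E:CS} with $F=\lb r\rb^\si|\hat\Theta|$, $G=H=q^{1/2}w|\hat\Theta|$, and $K=r_1^2\lb r_1\rb^{-\si}(1+\ph_1)^{-1}$, which is square integrable because $\si>3-\kap$. We obtain
\begin{align*}
\frac d{dt}\nrm{w\Theta}^2+2\nrm{\Lam^{\kap/2}w\Theta}^2\le2\nrm{\ph^{1/2}w\Theta}^2+C_1\nrm{\Theta}_{H^\si}\nrm{q^{1/2}w\Theta}^2.
\end{align*}
Set
\begin{align*}
R=1+\nrm{\tht_0}_{H^\si},\qquad L=1+\sup_{r>0}\,(2\ph+2C_1Rq-r^\kap)\in[1,\infty),\qquad T=\frac1{2L}.
\end{align*}
As long as $\nrm{\Theta}_{H^\si}\le2R$, the right side of the differential inequality is at most $L\nrm{w\Theta}^2+\nrm{\Lam^{\kap/2}w\Theta}^2$. For $t\le T$, Gronwall's inequality then gives
\begin{align}\label{E:apriori:log}
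\nrm{w\Theta(t)}^2+\int_0^t\nrm{\Lam^{\kap/2}w\Theta(s)}^2\,ds\le2\nrm{w\tht_0}^2.
\end{align}
The choice $w=\lb r\rb^\si$ gives $\nrm{\Theta}_{H^\si}\le\sqrt2R$. By continuity, \eqref{E:apriori:log} holds on all of $[0,T]$.

\subsection{Existence, uniqueness, and smoothing}
Fix $0<\epsilon<\min\{\kap/2,\,\si-3+\kap\}$. For $r_1\le2r_3$ we have $a_3\lb r_3\rb^{-\kap/2}\le C\lb r_1\rb^{\epsilon-\kap/2}$. Lemma \ref{L:sym}(ii) and \eqref{E:CS}, with the square integrable kernel $K=\lb r_1\rb^{2-\si-\kap+\epsilon}$, give
\begin{align*}
|\lb B(v,\tht),v\rb|\le C\nrm{\tht}_{H^{\si+\kap/2}}\nrm{v}\,\nrm{v}_{H^{\kap/2}}.
\end{align*}
So \eqref{E:diff} holds with the coefficient $C(1+\nrm{\tht}_{H^{\si+\kap/2}}^2)$. With this and \eqref{E:apriori:log}, the existence and uniqueness arguments of Section \ref{S:proof} apply unchanged on $[0,T]$. The solution satisfies $\nrm{e^{t\ph}\tht(t)}_{H^\si}\le\sqrt2\,\nrm{\tht_0}_{H^\si}$. Finally, for $0<\al<\kap$ and $\lam>0$, the function $\lam r^\al-\ph(r)$ is bounded above. Since $T\le1$, the Gevrey estimate follows. \qed

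\end{document}
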